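\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}

\newcommand{\impl}{\supset}
\newcommand{\ifff}{\leftrightarrow}
\newcommand{\oper}{\mathord{\bigcirc}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\qp}{\mathrm{qp}}
\newcommand{\qd}{\operatorname{qd}}
\newcommand{\QG}{\ensuremath{\mathsf{QG}^\qp_\uparrow}}
\newcommand{\G}{\ensuremath{\mathbf{G}^\qp_\uparrow}}
\newcommand{\red}[1]{\langle #1\rangle}

\title{Derivatives in Quantified Propositional G\"odel Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Baaz, Ciabattoni, and Zach
that the quantified propositional G\"odel logic \G{} admits
elimination of quantifiers, is decidable, is axiomatized by their
calculus \QG, and is the intersection of its finite-valued
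counterparts. The proof iterates one syntactic operation, a derivative
of formulas, which is shown to stabilize after $2^d$ steps on formulas
of quantifier depth~$d$. Neither chain normal forms nor B\"uchi's
theorem are needed.
\end{abstract}

\section{Introduction}

The many-valued logics of G\"odel~\cite{goedel} and
Dummett~\cite{dummett} evaluate formulas in linearly ordered sets of
truth-values. Quantifier-free tautologies do not distinguish between
infinite sets of truth-values, but tautologies with propositional
quantifiers do. Baaz and Veith~\cite{BV} axiomatized the quantified
logic of $[0,1]$ and showed it to be decidable. Baaz, Ciabattoni, and
Zach~\cite{BCZ} did the same for the logic \G{} of
\[
V_\uparrow=\{1-1/n : n\ge 1\}\cup\{1\},
\]
and identified it as the intersection of the finite-valued quantified
propositional G\"odel logics. Later, Zach~\cite{zach} obtained
decidability results for Kripke frames on trees from Rabin's theorem,
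and Baaz and Preining~\cite{BP} eliminated quantifiers for frames of
type~$\omega$, which define a different logic.

Decidability of \G{} by itself can be deduced from B\"uchi's theorem
on S1S \cite[Sect.~4]{BCZ}. The full result rests on a stronger fact:
in the calculus \QG, every closed formula is provably equivalent to
$\top$ or to some $\oper^k\bot$, where $\oper$ denotes the next
truth-value. The only earlier proof of this known to us is that of
\cite[Sects.~5--6]{BCZ}. It constructs chain normal forms, refines
them to minimal normal forms, rebalances the powers of $\oper$ on
inner and outer variables, and then removes innermost quantifiers by
two separate case analyses, one for $\exists$ and one for~$\forall$.

In this paper we replace all of these steps by two lemmas. The idea is
that $V_\uparrow\setminus\{0\}$ is a copy of $V_\uparrow$. As a
result, a closed formula $A$ is provably equivalent either to $\bot$
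or to $\oper\partial A$, where the \emph{derivative} $\partial A$ is
given by a simple recursion (Lemma~\ref{shift}). The sequence
$A,\partial A,\partial^2A,\dots$ is eventually constant, up to the
arrangement and repetition of conjuncts and disjuncts
(Lemma~\ref{stable}). If it reaches $\bot$, then $A$ is equivalent to
some $\oper^k\bot$. If not, it reaches a formula $X$ equivalent to
$\oper X$, and one axiom then yields $X$, and with it~$A$. This gives
the theorem for the original calculus and with the original bound
on~$k$. We also extend the elimination to formulas with free
variables.

Several ingredients are borrowed. Derivatives, taken modulo
associativity, commutativity, and idempotence, were introduced for
regular expressions by Brzozowski~\cite{brz}, and
Traytel~\cite{traytel} used derivatives of formulas to decide WS1S.
Proving completeness by unfolding expressions and solving a fixed
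point equation goes back to Salomaa~\cite{salomaa}. The doubling in
Lemma~\ref{stable} is the one familiar from
Ehrenfeucht--Fra\"\i ss\'e games on linear orders. The connective
$\oper$ is also known as the ``later'' modality (see~\cite{CG}), and
our last step is L\"ob's rule for it. Finally, the splitting of
quantifiers in Proposition~\ref{basic}(4) and the propositional part
of Proposition~\ref{commute} appear in~\cite{BCZ}. They are proved
again here, so that only elementary intuitionistic logic is
presupposed.

\section{G\"odel Logics}

\paragraph{Syntax.}
Formulas are built from variables $p,q,\dots$ and the constants
$\bot,\top$ by $\land,\lor,\impl$, the unary connective $\oper$, and
the quantifiers $(\forall p)$, $(\exists p)$. The symbol $*$ ranges
over the binary connectives and $\Q$ over the quantifiers. As usual,
$\neg A$ is $A\impl\bot$, and $\ifff$ is mutual implication. The
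result of substituting $C$ for the free occurrences of $p$ in $A(p)$
is written $A(C)$ or $A[C/p]$; no free variable of $C$ may be
captured. The \emph{quantifier depth} $\qd(A)$ is the largest number
of quantifiers on a branch of the syntax tree of~$A$. The \emph{depth}
of $A$ is defined in the same way, counting both quantifiers
and~$\oper$.

\paragraph{Semantics.}
Let $V$ be $V_\uparrow$ or one of the sets
$V_k=\{1-1/n:1\le n<k\}\cup\{1\}$, $k\ge2$. For $a\in V$, let $s(a)$
be the least element of $V$ above $a$, with $s(1)=1$. A valuation $v$
maps variables into~$V$. It extends to formulas by reading
$\bot,\top,\land,\lor,\oper$ as $0,1,\min,\max,s$, and by
\[
v(A\impl B)=\begin{cases}1&\text{if }v(A)\le v(B),\\
v(B)&\text{otherwise.}\end{cases}
\]

\paragraph{Propositional Quantification.}
The values of $(\forall p)A$ and $(\exists p)A$ are the infimum and
the supremum of the values of $A$ as the value of $p$ runs
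through~$V$. A formula is \emph{valid} over $V$ if its value is
always~$1$. The logics \G{} and $\mathbf{G}^\qp_k$ consist of the
formulas valid over $V_\uparrow$ and $V_k$, respectively.

\section{A Hilbert-style Calculus}

The system $\mathsf{IPC}^\qp$ consists of the axiom schemata of
intuitionistic propositional logic, modus ponens, the axioms
$A(C)\impl(\exists p)A(p)$ and $(\forall p)A(p)\impl A(C)$, and the
rules
\[
\frac{A\impl B}{(\exists p)A\impl B}\ \mathrm{R}\exists
\qquad\qquad
\frac{B\impl A}{B\impl(\forall p)A}\ \mathrm{R}\forall
\]
for $p$ not free in~$B$. The calculus \QG{} of~\cite{BCZ} has the
following further axioms, in which $p$ is not free in~$A$:
\[
\begin{array}{l@{\quad}l}
\mathrm{LC} & (A\impl B)\lor(B\impl A)\\
{\forall}{\lor} & (\forall p)(A\lor B)\impl(A\lor(\forall p)B)\\
\mathrm{G1} & \oper(A\impl B)\ifff(\oper A\impl\oper B)\\
\mathrm{G2} & (A\impl\oper A)\land((\oper A\impl A)\impl A)\\
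\mathrm{G3} & (\oper A\impl\oper B)\impl((A\impl B)\lor\oper B)\\
\mathrm{G4} & (A\impl\oper B)\impl((A\impl C)\lor(C\impl B))\\
\mathrm{G5} & (A\ifff\bot)\lor(\exists p)(A\ifff\oper p)\\
\mathrm{G6} & ((A\impl B)\land((B\impl A)\impl A))\impl(\oper A\impl B)
\end{array}
\]
We write $\vdash A$ for provability in \QG, and $A\equiv B$ for
$\vdash A\ifff B$. Equality of formulas means syntactic identity.

\begin{proposition}\label{sound}
Every theorem of \QG{} is valid over $V_\uparrow$ and over each $V_k$.
\end{proposition}

\begin{proof}
$\mathsf{IPC}^\qp$, (LC), and (${\forall}{\lor}$) are sound in any
complete chain. Let $a,b,c$ be the values of $A,B,C$. If $a\le b$,
both sides of (G1) and of (G3) have value~$1$. If $a>b$, then
$s(a)>s(b)$ or $s(b)=1$, and all four sides have value $s(b)$. (G2)
holds since $a<s(a)$ or $a=1$. The consequent of (G4) has value $1$
unless $b<c<a$, and then it has value $c$, while the antecedent has
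value $s(b)\le c$. (G5) holds since every nonzero value is in the
range of~$s$. In (G6), the consequent has value $1$ if $a<b$;
otherwise the antecedent has value $b$ and the consequent at
least~$b$.\qed
\end{proof}

\section{Properties and Derivatives}

We first collect the rules for calculating with~$\oper$. We then
define derivatives and prove the two lemmas about them.

\begin{proposition}\label{basic}
\begin{enumerate}
\item The relation $\equiv$ is a congruence, and
$\vdash(B\ifff C)\impl(A(B)\ifff A(C))$.
\item $\oper\top\equiv\top$ and $\neg\oper A\equiv\bot$. If
$A\equiv\oper A$, then $\vdash A$.
\item $\oper A\equiv(\forall r)(r\lor(r\impl A))$ for $r$ not free
in~$A$.
\item $(\forall p)A(p)\equiv A(\bot)\land(\forall p)A(\oper p)$ and
$(\exists p)A(p)\equiv A(\bot)\lor(\exists p)A(\oper p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (G2) and (G1), $\vdash(B\impl C)\impl(\oper B\impl\oper C)$.
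This supplies the case of $\oper$ in the usual inductions on formulas.
For the second claim, a quantifier with a substituted occurrence in
its scope binds no free variable of $B\ifff C$, so the quantifier
rules apply.

(2) All three claims follow from (G2). For the second, $\neg\oper A$
implies in turn $\oper A\impl A$, $A$, $\oper A$, and~$\bot$.

(3) By (G4),
$\vdash(\top\impl\oper A)\impl((\top\impl r)\lor(r\impl A))$, and
(R$\forall$) gives one direction. For the other, instantiate $r$ by
$\oper A$. By (G2), $\oper A\lor(\oper A\impl A)$ implies $\oper A$.

(4) Let $R$ be the right-hand side and $q$ a new variable. In the
universal case, $(\forall p)A(p)\impl R$ is a theorem of
$\mathsf{IPC}^\qp$. By~(1), each of $q\ifff\bot$ and $q\ifff\oper p$
implies $R\impl A(q)$. As $p$ is not free in the latter formula,
(R$\exists$) and (G5) give $\vdash R\impl A(q)$. Now apply
(R$\forall$) and rename~$q$. In the existential case,
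$R\impl(\exists p)A(p)$ is immediate, the same argument gives
$\vdash A(q)\impl R$, and we finish with (R$\exists$).\qed
\end{proof}

\begin{proposition}\label{commute}
$\oper(A*B)\equiv\oper A*\oper B$ and
$\oper(\Q p)A\equiv(\Q p)\oper A$.
\end{proposition}

\begin{proof}
For $\impl$ this is (G1). The hypothesis $A\impl B$ yields
$(A\land B)\ifff A$, $(A\lor B)\ifff B$, and $\oper A\impl\oper B$.
So under it both sides are equivalent to $\oper A$ in the case of
$\land$, and to $\oper B$ in the case of~$\lor$. The hypothesis
$B\impl A$ is symmetric, and (LC) combines the two.

For $\forall$, let $r$ be new. Proposition~\ref{basic}(3) and
(${\forall}{\lor}$) give
\[
\oper(\forall p)A\equiv(\forall r)(r\lor(\forall p)(r\impl A))
\equiv(\forall p)(\forall r)(r\lor(r\impl A))\equiv(\forall p)\oper A.
\]
For $\exists$, note that every $E$ is equivalent to
$(\forall r)((E\impl r)\impl r)$, as one sees by instantiating $r$
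by~$E$. In particular we have the usual second-order definition
$(\exists p)A\equiv(\forall r)((\forall p)(A\impl r)\impl r)$. Now
take $E=(\exists p)\oper A$. The cases already treated give
\[
\oper(\exists p)A
\equiv(\forall r)((\forall p)(\oper A\impl\oper r)\impl\oper r)
\equiv(\forall r)((E\impl\oper r)\impl\oper r),
\]
while Proposition~\ref{basic}(4) gives
\[
E\equiv(\forall r)((E\impl r)\impl r)
\equiv\neg\neg E\land(\forall r)((E\impl\oper r)\impl\oper r).
\]
The conjunct $\neg\neg E$ is provable, since $\neg E$ implies
$\neg\oper A$.\qed
\end{proof}

Call a formula \emph{reduced} if it is $\oper$-free and either is
$\bot$ or does not contain~$\bot$. Any $\oper$-free formula $A$ is
turned into a reduced formula $\red{A}$ by applying the following
rules from the leaves to the root:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\bot\land X,\ X\land\bot\ \mapsto\ \bot &
\bot\lor X,\ X\lor\bot\ \mapsto\ X &
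(\Q p)\bot\ \mapsto\ \bot\\[.5ex]
\bot\impl X\ \mapsto\ \top &
X\impl\bot\ \mapsto\ \bot\quad(X\ne\bot).
\end{array}
\]
The last rule does not preserve equivalence. It is there because a
reduced formula $X\ne\bot$ will stand for $\oper X$, and
$\neg\oper X\equiv\bot$.

\begin{defn}
The \emph{derivative} $\partial A$ of a $\oper$-free formula $A$ is
defined by recursion on length:
\begin{align*}
\partial A&=A\qquad\text{if $A$ is a variable, $\bot$, or $\top$},\\
\partial(B*C)&=\red{\partial B*\partial C},\\
\partial(\forall p)B&=\red{\partial(B[\bot/p])\land(\forall p)\partial B},\\
\partial(\exists p)B&=\red{\partial(B[\bot/p])\lor(\exists p)\partial B}.
\end{align*}
\end{defn}

By induction, $\partial A$ is reduced, its free variables are among
those of $A$, and $\qd(\partial A)\le\qd(A)$. For any formula $A$, let
$A^+$ result from substituting $\oper q$ for each free variable~$q$.

\begin{lemma}\label{shift}
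Let $A$ be $\oper$-free. If $\partial A=\bot$, then $A^+\equiv\bot$.
Otherwise $A^+\equiv\oper\partial A$.
\end{lemma}

\begin{proof}
For reduced $X$, put $\sigma X=\bot$ if $X=\bot$, and
$\sigma X=\oper X$ otherwise. For reduced $X,Y$ we have
\[
\sigma\red{X*Y}\equiv\sigma X*\sigma Y
\qquad\text{and}\qquad
\sigma\red{(\Q p)X}\equiv(\Q p)\sigma X.
\]
Indeed, if no argument is $\bot$, this is Proposition~\ref{commute}.
The two rules for $\impl$ are covered by Proposition~\ref{basic}(2),
and the remaining rules by $\mathsf{IPC}^\qp$.

We show $A^+\equiv\sigma\partial A$ by induction on length. Atoms are
clear, and connectives are handled by the first equivalence above. For
$A=(\forall p)B$, Proposition~\ref{basic}(4) gives
\[
A^+\equiv(B[\bot/p])^+\land(\forall p)(B^+)
\equiv\sigma\partial(B[\bot/p])\land(\forall p)\sigma\partial B
\equiv\sigma\partial A.
\]
For $A=(\exists p)B$, replace $\forall,\land$ by $\exists,\lor$.\qed
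\end{proof}

For example, $A=(\forall p)(p\lor\neg p)$ has
$\partial A=\top\land(\forall p)p$ and $\partial^2A=\bot$. Two
applications of the lemma give $A\equiv\oper\partial A\equiv\oper\bot$.

Write $A\approx B$ if $B$ arises from $A$ by applying the associative,
commutative, and idempotent laws for $\land$ and $\lor$ to
subformulas. This relation implies $\equiv$ and is preserved by
substitution of~$\bot$. It is also preserved by~$\partial$. To see
this, note that the only reduced $X$ with $X\approx\bot$ is~$\bot$, so
the operations $\red{X*Y}$ and $\red{(\Q p)X}$ on reduced formulas
respect~$\approx$. Moreover, $\red{X\land Y}$ and $\red{X\lor Y}$
obey the three laws up to $\approx$, since $\bot$ has merely been
adjoined as an absorbing or a neutral element. This deals with a law
applied at the root. For a law applied elsewhere, use induction on the
distance from the root, observing that after substitution of $\bot$
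the same law applies at the same position.

\begin{lemma}\label{stable}
If $A$ is $\oper$-free, $\qd(A)\le d$, and $N=2^d$, then
$\partial^nA\approx\partial^NA$ for all $n\ge N$.
\end{lemma}

\begin{proof}
In each reduction rule except $X\impl\bot\mapsto\bot$, the two sides
have the same derivative. Thus for reduced $X,Y$,
\begin{equation}\label{pass}
\partial\red{(\Q p)X}=\partial(\Q p)X
\qquad\text{and}\qquad
\partial\red{X*Y}=\red{\partial X*\partial Y},
\end{equation}
except possibly when $*$ is $\impl$ and $\red{X\impl Y}=\bot$.

Since $\partial$ preserves $\approx$, it suffices to treat $n=N+1$. We
use induction on $d$ and, for fixed $d$, on the length of~$A$. Atoms
are fixed by~$\partial$.

Let $A=B*C$. If $\partial^NA=\bot$, we are done. Otherwise none of
$\partial A,\dots,\partial^NA$ is $\bot$, so (\ref{pass}) gives
$\partial^nA=\red{\partial^nB*\partial^nC}$ for $1\le n\le N+1$. Apply
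the induction hypothesis to $B$ and~$C$.

Let $A=(\forall p)B$. Put $M=2^{d-1}$ and
$T_{i,j}=\partial^i((\partial^jB)[\bot/p])$. By (\ref{pass}) and
induction on $n\ge1$,
\begin{equation}\label{expand}
\partial^nA=\red{T_{n,0}\land T_{n-1,1}\land\dots\land T_{1,n-1}
\land(\forall p)\partial^nB},
\end{equation}
with conjunctions bracketed to the right. Both $B$ and the formulas
$(\partial^jB)[\bot/p]$ have quantifier depth at most $d-1$. So the
induction hypothesis gives $\partial^nB\approx\partial^MB$ for
$n\ge M$, and
\[
T_{i,j}\approx T_{\min(i,M),\,\min(j,M)}.
\]
If $i+j\ge2M$, at least one of these two minima is~$M$. Hence for
every $n\ge2M=N$ the conjuncts displayed in~(\ref{expand}) are, up to
$\approx$ and repetition, exactly
\[
T_{M,0},\ T_{M,1},\ \dots,\ T_{M,M},\ T_{M-1,M},\ \dots,\ T_{1,M},\
(\forall p)\partial^MB.
\]
This list does not depend on~$n$. For $A=(\exists p)B$, replace
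$\forall,\land$ by $\exists,\lor$.\qed
\end{proof}

\section{Quantifier Elimination}

The two lemmas combine to give the elimination theorem. Completeness,
decidability, and the relation to the finite-valued logics follow
from it.

\begin{theorem}\label{main}
Let $A$ be a closed formula of depth $d$. Then $A\equiv\top$, or
$A\equiv\oper^k\bot$ for some $k<2^d$. The equivalent formula can be
computed from~$A$.
\end{theorem}

\begin{proof}
By Proposition~\ref{basic}(3) we may assume that $A$ is $\oper$-free
with $\qd(A)=d$. Let $N=2^d$. Each $\partial^nA$ is closed, so
Lemma~\ref{shift} says that $\partial^nA\equiv\bot$ if
$\partial^{n+1}A=\bot$, and $\partial^nA\equiv\oper\partial^{n+1}A$
otherwise.

Compute $X=\partial^NA$. If $X=\bot$, let $k\ge0$ be least with
$\partial^{k+1}A=\bot$. Then $k<N$ and
$A\equiv\oper^k\partial^kA\equiv\oper^k\bot$.

Suppose $X\ne\bot$. By Lemma~\ref{stable}, $\partial X\approx X$, so
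$\partial X\ne\bot$ and $X\equiv\oper\partial X\equiv\oper X$.
Proposition~\ref{basic}(2) gives $\vdash X$, and hence
$A\equiv\oper^NX\equiv\top$.\qed
\end{proof}

The bound in~\cite{BCZ} is $2^{\qd(A)+l}$, where $\oper$ is applied
only in the form $\oper^jS$ with $S$ atomic, and $l$ is the largest
exponent on a variable or on~$\bot$. After $\oper^j\top$ is replaced
by $\top$, such a formula has depth at most $\qd(A)+l$. So
Theorem~\ref{main} includes that bound.

\begin{corollary}\label{complete}
For every formula $A$ the following are equivalent:
\textup{(a)}~$\vdash A$; \textup{(b)}~$A\in\G$;
\textup{(c)}~$A\in\mathbf{G}^\qp_k$ for all $k\ge2$. Thus \QG{} is
sound and complete for \G, and $\G=\bigcap_{k\ge2}\mathbf{G}^\qp_k$.
Moreover, \G{} is decidable.
\end{corollary}

\begin{proof}
Taking the universal closure affects neither provability nor validity,
so let $A$ be closed. By Proposition~\ref{sound}, (a) implies (b)
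and~(c). If (a) fails, then $A\equiv\oper^k\bot$ for some~$k$. By
soundness, $A$ then has value $1-1/(k+1)$ over both $V_\uparrow$ and
$V_{k+2}$, so (b) and (c) fail. In particular, $A\in\G$ exactly when
the procedure of Theorem~\ref{main} returns~$\top$.\qed
\end{proof}

\begin{remark}
None of our derivations uses (G3) or (G6). The calculus therefore
remains complete without these two axioms.
\end{remark}

We conclude by allowing free variables. This is not needed for the
results above.

\begin{theorem}
Every formula is provably equivalent to a quantifier-free formula
with no additional free variables.
\end{theorem}

\begin{proof}
We may assume that the given formula $A$ is $\oper$-free, with free
variables among $q_1,\dots,q_n$. We use induction on~$n$, the case
$n=0$ being Theorem~\ref{main}. By Corollary~\ref{complete},
equivalences may be checked over~$V_\uparrow$.

Let $K=q_1\land\dots\land q_n$. For each $\oper$-free $B$ in these
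variables, the induction hypothesis provides a quantifier-free formula
\[
B_0\equiv\bigvee_{i=1}^n(\neg q_i\land B[\bot/q_i]).
\]
It agrees with $B$ when $v(K)=0$ and has value $0$ otherwise. For
quantifier-free $F$, let $F\{C\}$ result from replacing every $\bot$,
including those in negations, by~$C$.

Let $X=\partial^NA$, where $N=2^{\qd(A)}$. We first find a
quantifier-free equivalent of~$X$, and may assume $X\ne\bot$. Then
$X^+\equiv\oper X$ by Lemmas \ref{shift} and~\ref{stable}. The
quantifier-free formula $Y=X_0\{K\}$ does not contain $\bot$, so
$Y^+\equiv\oper Y$ by Proposition~\ref{commute}. Now $X$ and $Y$ agree
when $v(K)=0$. Hence they agree when $v(K)<1$, since such a valuation
of $q_1,\dots,q_n$ arises from one with $v(K)=0$ by repeatedly
applying $s$ to all values. When $v(K)=1$, the values of $X$ and $Y$
are fixed by $s$, so both are~$1$. Thus $X\equiv Y$.

It remains to pass from a quantifier-free $F\equiv\partial B$ to an
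equivalent of $B$, for $B=\partial^{N-1}A,\dots,\partial A,A$ in turn.
If $\partial B=\bot$, then by Lemma~\ref{shift} $B$ has value $0$
whenever $v(K)>0$, so $B\equiv B_0$. Otherwise
$B^+\equiv\oper F\equiv(F\{\oper\bot\})^+$ by Lemma~\ref{shift} and
Proposition~\ref{commute}. So $B$ and $F\{\oper\bot\}$ agree whenever
$v(K)>0$, and $B\equiv B_0\lor(\neg\neg K\land F\{\oper\bot\})$.\qed
\end{proof}

\begin{thebibliography}{10}

\bibitem{BCZ}
M.~Baaz, A.~Ciabattoni, and R.~Zach.
Quantified propositional G\"odel logics.
In \emph{LPAR 2000}, LNCS 1955, pages 240--256. Springer, 2000.
arXiv:math/0006122.

\bibitem{BP}
M.~Baaz and N.~Preining.
Quantifier elimination for quantified propositional logics on Kripke
frames of type~$\omega$.
\emph{J. Logic Comput.}, 18:649--668, 2008.

\bibitem{BV}
M.~Baaz and H.~Veith.
An axiomatization of quantified propositional G\"odel logic using the
Takeuti--Titani rule.
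In \emph{Logic Colloquium '98}, Lecture Notes in Logic 13. ASL, 2000.

\bibitem{brz}
J.~A. Brzozowski.
Derivatives of regular expressions.
\emph{J. ACM}, 11:481--494, 1964.

\bibitem{CG}
R.~Clouston and R.~Gor\'e.
Sequent calculus in the topos of trees.
In \emph{FoSSaCS 2015}. Springer, 2015. arXiv:1501.03293.

\bibitem{dummett}
M.~Dummett.
A propositional calculus with denumerable matrix.
\emph{J. Symbolic Logic}, 24:97--106, 1959.

\bibitem{goedel}
K.~G\"odel.
Zum intuitionistischen Aussagenkalk\"ul.
\emph{Anz. Akad. Wiss. Wien}, 69:65--66, 1932.

\bibitem{salomaa}
A.~Salomaa.
Two complete axiom systems for the algebra of regular events.
\emph{J. ACM}, 13:158--169, 1966.

\bibitem{traytel}
D.~Traytel.
A coalgebraic decision procedure for WS1S.
In \emph{CSL 2015}, LIPIcs 41, pages 487--503, 2015.

\bibitem{zach}
R.~Zach.
Decidability of quantified propositional intuitionistic logic and S4
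on trees of height and arity $\le\omega$.
\emph{J. Philos. Logic}, 33:155--164, 2004.

\end{thebibliography}
\end{document}
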